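\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,a4,enumerate,theorem}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Tt}{{\mathcal{T}}}
\newcommand{\Uu}{{\mathcal{U}}}
\newcommand{\Xx}{{\mathcal{X}}}
\newcommand{\ILa}{\Tt_\Lambda}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bW}{{\mathbf{W}}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bXx}{\boldsymbol{\Xx}}
\newcommand{\bUu}{\boldsymbol{\Uu}}

\newcommand{\proof}{{\smallskip\noindent\bf Proof: }}
\def\qed{\unskip\nobreak\hfill$\blacksquare$\par\medbreak}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}[lemma]{Definition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{Wilkinson's Shift in Hyperbolic Coordinates: \\
A Short Proof of the Loss of Cubic Convergence}
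\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $QR$ iteration with Wilkinson's shift usually converges cubically.
Leite, Saldanha and Tomei found an exception among the $3 \times 3$
symmetric tridiagonal matrices with eigenvalues $-1$, $0$, $1$.
Near a certain matrix $T_\Xx$, the orbits which tend to $T_\Xx$
converge strictly quadratically and all others strictly cubically;
the former fill a Cantor family of arcs, of Hausdorff dimension $1$.
We give a short, self-contained proof of the whole theorem.
In suitable coordinates Wilkinson's step is
$(x,y) \mapsto (x \mp h,\, y \sinh h)$, where $h \ge 0$ solves
$\sinh h \, \sinh(h + 2|x|) = y^2$.
Both rates can be read from this formula.
The intermediate value theorem yields the quadratically convergent orbits,
and a single inequality between pairs of them yields both the arcs
and the dimension.
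\end{abstract}

\medbreak

{\noindent\bf MSC-class:} 65F15; 37N30.

\section{Introduction}

Eigenvalues of a real symmetric tridiagonal matrix $T$ are commonly
computed by the shifted $QR$ iteration (\cite{Wilkinson}, \cite{Parlett}).
If $s \in \RR$ is not an eigenvalue, factor $T - sI = QR$.
Here and below $Q$ is orthogonal and $R$ is upper triangular with
positive diagonal, so that the factors are unique and vary smoothly.
The \textit{$s$-step} takes $T$ to $\bF(s,T) = Q^\ast T Q$.
The \textit{sub-eigenvalues} $\bomega_-(T) \le \bomega_+(T)$
are the eigenvalues of the trailing $2 \times 2$ block $\hat T$.
The one nearer to the last diagonal entry of $T$
(say $\bomega_+(T)$, if there is a tie)
is \textit{Wilkinson's shift} $\bomega(T)$,
and it defines \textit{Wilkinson's step} $\bW(T) = \bF(\bomega(T),T)$.

Under iteration of $\bW$ the last off-diagonal entry runs through a
sequence $b_k$ tending to $0$.
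Its convergence is \textit{strictly quadratic} ($m = 2$) or
\textit{strictly cubic} ($m = 3$) if
\[ c\,|b_k|^m \le |b_{k+1}| \le C\,|b_k|^m,
\qquad k \in \NN = \{0,1,2,\ldots\}, \]
for some $c, C > 0$ which may depend on the sequence.
The two cases exclude each other when no $b_k$ vanishes;
the zero sequence satisfies both.
Convergence was long expected to be always at least cubic,
until Leite, Saldanha and Tomei (\cite{LST0}, \cite{LST}) proved otherwise.
Our purpose is to give a simpler proof of their theorem.

We follow the notation of \cite{LST}.
Write $\ILa$ for the set of $3 \times 3$ real symmetric tridiagonal matrices
with eigenvalues $1$, $-1$, $0$; one of them is
\[ T_\Xx =
\begin{pmatrix} 0 & 1 & 0 \\ 1 & 0 & 0 \\ 0 & 0 & 0 \end{pmatrix}. \]
At matrices $T \in \ILa$ near $T_\Xx$ with $T_{23} = 0$
the shift is an eigenvalue, and $\bW$ is defined there by continuity
(see Proposition \ref{prop:W}).
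Let $\Sigma = \{+,-\}^\NN$ be the Cantor set of \textit{sign sequences}
and put $\sigma^\sharp(k) = \sigma(k+1)$ for $\sigma \in \Sigma$.
In formulae, signs stand for $\pm 1$.

\begin{theo}[\cite{LST}, Theorem 1.1]
\label{theo:main}
The following statements hold for some open neighborhood
$\bUu$ of $T_\Xx$ in $\ILa$.
\begin{enumerate}[(a)]
\item $\bW(\bUu) \subseteq \bUu$.
\item Every orbit $T_k = \bW^k(T_0)$ in $\bUu$ has a limit $T_\infty$,
and $(T_\infty)_{23} = 0$.
The entry $(T_k)_{23}$ converges strictly quadratically if $T_\infty = T_\Xx$
and strictly cubically if $T_\infty \ne T_\Xx$.
\item The set $\bXx = \{ T_0 \in \bUu \;|\; T_\infty = T_\Xx \}$
is a union of arcs $\bXx^\sigma$, $\sigma \in \Sigma$,
any two of which meet exactly at $T_\Xx$.
They satisfy $\bW(\bXx^\sigma) \subseteq \bXx^{\sigma^\sharp}$.
\item The Hausdorff dimension of $\bXx$ is $1$.
\end{enumerate}
\end{theo}

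The only proof of the full statement known to us is the one in \cite{LST},
which grew out of the preprint \cite{LST0}.
It uses explicit bounds on the sub-eigenvalues and their derivatives,
a system of triangles and wedges, a winding number argument for the
injectivity of the two branches of $\bW$, lifting of paths,
and an induction on near-horizontal curves.
Convergence rates for matrices of any order are studied
in \cite{LST2}, which quotes the example from \cite{LST},
and by Aishima, Matsuo and Sugihara \cite{AMS}.
A Cantor family of curves of quadratically convergent initial values
also occurs for Newton's method at a multiple root
(Yamagishi \cite{Yamagishi}).
No result from these papers is assumed here.

In Section 2 we parametrize $\ILa$ near $T_\Xx$ by hyperbolic functions.
The construction is adapted from the bidiagonal coordinates of \cite{LST1},
and rests on the classical fact that $QR$ steps act diagonally
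on the first coordinates of eigenvectors (\cite{DNT}).
The advantage of the new variables, shown in Section 3,
is that the shift becomes as simple as the step.

In Section 4 we keep the absolute value of Wilkinson's shift
but \textit{prescribe} its sign at each step.
The modified iteration depends continuously on the initial condition
and always converges.
The key observation is that, when the limit is $T_\Xx$,
the modified orbit is an orbit of $\bW$.
The convergence rates are obtained along the way.

In Section 5 the classical shooting argument, that is,
the intermediate value theorem, provides orbits tending to $T_\Xx$
with any given signs.
One inequality comparing two such orbits completes the proof.
It is a weak form of the cone conditions of hyperbolic dynamics,
whose counterpart in \cite{LST} is the invariance of near-horizontal vectors.
The ideas of labeling orbits by sign sequences and of bounding the dimension
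by a doubly exponential estimate come from \cite{LST0} and \cite{LST}.

\section{Hyperbolic coordinates and $s$-steps}

For $(x,y) \in \RR^2$ consider
\[ K(x,y) = \begin{pmatrix}
\cosh x & \sinh x & 0 \\ \sinh x & \cosh x & 0 \\ -y & 0 & 1
\end{pmatrix}, \qquad
B(y) = \begin{pmatrix} 0 & 1 & 0 \\ 1 & 0 & 0 \\ 0 & y & 0 \end{pmatrix}, \]
so that $\det K = 1$ and $T_\Xx K = K B$.
Factor $K(x,y) = QR$ and define
\begin{equation}
\phi(x,y) = Q^\ast\, T_\Xx\, Q = R\, B\, R^{-1}.
\label{eq:phi}
\end{equation}
The first product is symmetric and the second is upper Hessenberg.
Hence $\phi$ is a smooth map from $\RR^2$ to $\ILa$, with $\phi(0,0) = T_\Xx$.
(For comparison only: the coordinates of $\phi(x,y)$ in the chart of \cite{LST}
are $(2e^{-2x}, e^x y/\sqrt2)$.)

\begin{prop}
\label{prop:phi}
For sufficiently small $a > 0$, the rectangle
$\Uu = (-2a,2a) \times (-a,a)$ has the following properties.
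\begin{enumerate}[(a)]
\item The map $\phi$ is a bi-Lipschitz homeomorphism from $\Uu$
onto an open neighborhood $\bUu$ of $T_\Xx$ in $\ILa$.
\item For $(x,y) \in \Uu$ and $T = \phi(x,y)$ we have $T_{23} = \rho(x,y)\,y$,
where $\rho$ lies between two positive constants, and
$\sign(T_{33} - T_{22}) = \sign(x)$.
\end{enumerate}
\end{prop}

\proof
By (\ref{eq:phi}), $T_{23} = T_{32} = \rho\,y$ with $\rho = R_{33}/R_{22}$,
a smooth positive function on $\RR^2$ which equals $1$ at the origin.
The first column of $Q$ is parallel to the first column $v$ of $K$,
and the third to the cross product $w$ of the first two columns of $K$:
\[ v = (\cosh x, \sinh x, -y)^\ast, \qquad
w = (y \cosh x, -y \sinh x, 1)^\ast. \]
Therefore
\[ T_{11} = \frac{\langle T_\Xx v, v\rangle}{|v|^2}
= \frac{\sinh 2x}{|v|^2}, \qquad
T_{33} = \frac{\langle T_\Xx w, w\rangle}{|w|^2}
= -\frac{y^2 \sinh 2x}{|w|^2}. \]
Since $\tr T = 0$, we get
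$T_{33} - T_{22} = T_{11} + 2T_{33} = (|v|^{-2} - 2y^2|w|^{-2}) \sinh 2x$.
The first factor is positive near the origin, which proves (b).

In the five-dimensional space of symmetric tridiagonal matrices,
$\ILa$ is given by $\tr T = 0$, $\tr T^2 = 2$, $\det T = 0$.
At $T_\Xx$ the differentials of these three functions take $H$ to
$\tr H$, $4H_{12}$ and $-H_{33}$.
They are independent, so $\ILa$ is a smooth surface near $T_\Xx$.
The Jacobian of $(x,y) \mapsto (T_{11},T_{23})$ at the origin is $\diag(2,1)$,
and (a) follows from the inverse function theorem.
\qed

We fix such an $a$, with $a \le 1/24$, and the corresponding sets
$\Uu$ and $\bUu$.

\begin{prop}
\label{prop:step}
For $\theta \ne 0$,
\[ \bF(\tanh\theta, \phi(x,y)) = \phi(x - \theta,\; y\,|\sinh\theta|). \]
\end{prop}

\proof
Set $s = \tanh\theta$, $K = K(x,y)$ and $K' = K(x-\theta, y|\sinh\theta|)$.
By the addition formulae,
\[ \cosh\theta\,(T_\Xx - sI)\,K =
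\begin{pmatrix}
\sinh(x-\theta) & \cosh(x-\theta) & 0 \\
\cosh(x-\theta) & \sinh(x-\theta) & 0 \\
y\sinh\theta & 0 & -\sinh\theta
\end{pmatrix} = P K' D, \]
where $D = \diag(1,1,|\sinh\theta|)$ and
$P = T_\Xx - \diag(0,0,\sign\theta)$.
Notice that $P$ is orthogonal and commutes with $T_\Xx$.
Let $T = \phi(x,y)$ and factor $K = QR$, $K' = Q'R'$ and $T - sI = Q_1R_1$.
As $(T_\Xx - sI)Q = Q(T - sI)$, the identity above reads
$(QQ_1)(\cosh\theta\, R_1R) = (PQ')(R'D)$.
Uniqueness of the factorization gives $QQ_1 = PQ'$, and so
\[ \bF(s,T) = (QQ_1)^\ast\, T_\Xx\, (QQ_1) = (Q')^\ast\, T_\Xx\, Q', \]
as required.
\qed

\section{Sub-eigenvalues and Wilkinson's step}

Define continuous functions $r, h: \RR^2 \to [0,\infty)$
and continuous maps $G_\pm: \RR^2 \to \RR^2$ by
\[ \sinh^2 r = \sinh^2 x + y^2, \qquad h = r - |x|, \qquad
G_\pm(x,y) = (x \mp h,\; y \sinh h). \]
We have $h = 0$ exactly when $y = 0$; in particular,
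both maps fix every point of the horizontal axis.
The identity
$\sinh(\alpha-\beta)\sinh(\alpha+\beta) = \sinh^2\alpha - \sinh^2\beta$ gives
\begin{equation}
\sinh h \, \sinh(h + 2|x|) = y^2,
\qquad\text{whence}\qquad 0 \le h \le \sinh h \le |y|.
\label{eq:h}
\end{equation}
Away from the origin, the partial derivatives of $r$ satisfy
$|r_x| = |\sinh 2x|/\sinh 2r \le 1$ and
$|r_y| = |y|/(\sinh r \cosh r) \le 1$. Thus, on the whole plane,
\begin{equation}
|r(x,y) - r(\tilde x,\tilde y)| \le |x - \tilde x| + |y - \tilde y|.
\label{eq:r}
\end{equation}

\begin{prop}
\label{prop:W}
For $p = (x,y) \in \Uu$, let $W(p) = G_+(p)$ if $x \ge 0$
and $W(p) = G_-(p)$ if $x < 0$.
Then $\bW(\phi(p)) = \phi(W(p))$ and $W(p) \in \Uu$.
\end{prop}

\proof
Let $T = \phi(p)$ and let $v$ be the first column of $K(p)$, as before.
By Cramer's rule, for $s \ne 0, \pm 1$,
\[ \frac{\det(sI - \hat T)}{s(s^2-1)} = ((sI - T)^{-1})_{11}
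= \frac{\langle (sI - T_\Xx)^{-1} v, v \rangle}{|v|^2}
= \frac{1}{|v|^2}
\left( \frac{s\cosh 2x + \sinh 2x}{s^2-1} + \frac{y^2}{s} \right). \]
Clear denominators and substitute $s = \tanh\theta$ to obtain
\[ |v|^2 \cosh^2\theta \, \det(sI - \hat T)
= \sinh\theta \, \sinh(\theta + 2x) - y^2
= \sinh^2(\theta + x) - \sinh^2 r. \]
Assume first that $y \ne 0$.
Then $r > 0$ and the two sub-eigenvalues are
$\bomega_\pm(T) = \tanh(-x \pm r)$.
Their average is $(T_{22} + T_{33})/2$.
By Proposition \ref{prop:phi}(b), Wilkinson's shift is therefore
$\bomega_+(T) = \tanh h$ if $x \ge 0$ and
$\bomega_-(T) = \tanh(-h)$ if $x < 0$.
Since $h \ne 0$, Proposition \ref{prop:step} gives $\bW(T) = \phi(W(p))$.
At points with $y = 0$ the map $W$ is continuous,
because $G_+$ and $G_-$ agree there.
So the continuous extension of $\bW$ exists and is given by the same formula.

Finally, by (\ref{eq:h}), the coordinates of $W(p)$ have absolute values
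$\bigl|\,|x| - h\,\bigr| \le \max(|x|,|y|) < 2a$ and
$|y| \sinh h \le y^2 < a$.
\qed

From here on, we only need (\ref{eq:h}), (\ref{eq:r}) and the formula for $W$.

\section{Prescribed signs and convergence rates}

\begin{defi}
Given $\sigma \in \Sigma$ and $p_0 \in \Uu$,
the {\em $\sigma$-orbit} of $p_0$ is the sequence
$p_{k+1} = G_{\sigma(k)}(p_k)$ in $\RR^2$.
Writing $p_k = (x_k,y_k)$ and $h_k = h(p_k)$,
\[ x_{k+1} = x_k - \sigma(k)\,h_k, \qquad y_{k+1} = y_k \sinh h_k. \]
\end{defi}

Every $W$-orbit is a $\sigma$-orbit for some $\sigma$.
If $y_0 = 0$ the $\sigma$-orbit is constant;
otherwise $y_k \ne 0$ and $h_k > 0$ for all $k$.

\begin{lemma}
\label{lemma:orbits}
Fix $\sigma \in \Sigma$.
\begin{enumerate}[(a)]
\item The $\sigma$-orbit of $p_0 \in \Uu$ converges to a point $(x_\infty,0)$
which depends continuously on $p_0$, and
\begin{equation}
|x_k - x_\infty| \le 2|y_k| \le 2a^{2^k}.
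\label{eq:tail}
\end{equation}
\item If $x_\infty = 0$ and $y_0 \ne 0$ then $\sigma(k)\,x_k > 0$ for all $k$,
so that $p_k = W^k(p_0)$. Moreover, $|x_k|/h_k \to 1$.
\end{enumerate}
\end{lemma}

\proof
By (\ref{eq:h}), $|y_{k+1}| \le y_k^2$ and $|x_{k+1} - x_k| \le |y_k|$.
Hence $|y_k| \le a^{2^k}$ and $\sum_{j \ge k} |y_j| \le 2|y_k|$,
which proves convergence and (\ref{eq:tail}).
Each $x_k$ is a continuous function of $p_0$,
and so is their uniform limit $x_\infty$.

For (b), use (\ref{eq:tail}) and the bound $\sinh t \le 2t$ on $[0,1]$:
\[ |\sigma(k)\,x_k - h_k| = |x_{k+1}| \le 2|y_{k+1}|
= 2|y_k| \sinh h_k \le 4|y_k|\,h_k. \]
Divide by $h_k > 0$: the quotient $\sigma(k)\,x_k/h_k$ differs from $1$
by at most $4|y_k|$, which is smaller than $1$ and tends to $0$.
\qed

\begin{prop}
\label{prop:rates}
Along a $W$-orbit in $\Uu$, the convergence of $y_k$ to $0$ is
strictly quadratic if $x_\infty = 0$ and strictly cubic if $x_\infty \ne 0$.
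\end{prop}

\proof
We may assume that $y_0 \ne 0$.
If $x_\infty = 0$ then, by (\ref{eq:h}) and Lemma \ref{lemma:orbits}(b),
\[ \frac{|y_{k+1}|}{|y_k|^2} = \frac{\sinh h_k}{|y_k|}
= \left( \frac{\sinh h_k}{\sinh(h_k + 2|x_k|)} \right)^{1/2}
\longrightarrow \frac{1}{\sqrt3}. \]
If $x_\infty \ne 0$ then, again by (\ref{eq:h}),
\[ \frac{|y_{k+1}|}{|y_k|^3} = \frac{\sinh h_k}{y_k^2}
= \frac{1}{\sinh(h_k + 2|x_k|)}
\longrightarrow \frac{1}{\sinh(2|x_\infty|)}. \]
A sequence of positive numbers with a positive limit
lies between two positive constants.
\qed

\section{Geometry of $\Xx$}

Let $\Xx$ (resp.\ $\Xx^\sigma$) be the set of points of $\Uu$
whose $W$-orbit (resp.\ $\sigma$-orbit) tends to the origin.
The origin is fixed and belongs to all these sets.
Any other point of $\Xx^\sigma$ has $y_0 \ne 0$.
By Lemma \ref{lemma:orbits}(b), its $\sigma$-orbit is its $W$-orbit,
and this orbit determines $\sigma$ through $\sigma(k) = \sign(x_k)$.
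Since every $W$-orbit is a $\sigma$-orbit for some $\sigma$, we conclude that
\begin{equation}
\Xx = \bigcup_{\sigma \in \Sigma} \Xx^\sigma, \qquad
\Xx^\sigma \cap \Xx^{\tilde\sigma} = \{(0,0)\}
\ \text{ for } \sigma \ne \tilde\sigma, \qquad
W(\Xx^\sigma) \subseteq \Xx^{\sigma^\sharp}.
\label{eq:union}
\end{equation}

\begin{theo}
\label{theo:geometry}
Each $\Xx^\sigma$ is a graph $\{ (g^\sigma(y),y) \;|\; -a < y < a \}$,
where $g^\sigma$ is Lipschitz with constant $3$.
The Hausdorff dimension of $\Xx$ is $1$.
\end{theo}

Both claims rest on the next lemma.
Set $\delta_n = 2^{n+2} a^{2^n}$ and notice that
\begin{equation}
\lim_{n \to \infty} 2^n \delta_n^{\,\epsilon} = 0
\quad \text{for every } \epsilon > 0.
\label{eq:delta}
\end{equation}

\begin{lemma}
\label{lemma:pair}
Let $p_0 = (x_0,y_0) \in \Xx^\sigma$ and
$\tilde p_0 = (\tilde x_0,\tilde y_0) \in \Xx^{\tilde\sigma}$,
where $\sigma(k) = \tilde\sigma(k)$ for $k < n$. Then
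\[ |x_0 - \tilde x_0| \le 3\,|y_0 - \tilde y_0| + \delta_n. \]
\end{lemma}

\proof
Follow the two orbits and set
$\xi_k = |x_k - \tilde x_k|$, $\eta_k = |y_k - \tilde y_k|$.
Take $k < n$. By Lemma \ref{lemma:orbits}(b) we have $|x_k| = \sigma(k)\,x_k$
(trivially so if $p_0$ is the origin), and hence
$x_{k+1} = 2x_k - \sigma(k)\,r(p_k)$.
The same holds for the second orbit, with the same sign.
From (\ref{eq:r}),
\[ \xi_{k+1} \ge 2\xi_k - (\xi_k + \eta_k) = \xi_k - \eta_k. \]
Also from (\ref{eq:r}), $|h_k - \tilde h_k| \le 2\xi_k + \eta_k$.
Since $\sinh$ has Lipschitz constant at most $2$ on $[0,1]$ and $a \le 1/24$,
\[ \eta_{k+1} \le \eta_k \sinh h_k
+ |\tilde y_k|\,|\sinh h_k - \sinh \tilde h_k|
\le a\,\eta_k + 2a\,(2\xi_k + \eta_k) \le \frac{\xi_k + \eta_k}{6}. \]
Together, the two inequalities give
\[ \xi_k - 3\eta_k \le 2\,(\xi_{k+1} - 3\eta_{k+1}). \]
Thus $\xi_0 - 3\eta_0 \le 2^n \xi_n$.
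Both orbits tend to the origin, so (\ref{eq:tail}) yields
$\xi_n \le |x_n| + |\tilde x_n| \le 4a^{2^n}$.
\qed

{\noindent\bf Proof of Theorem \ref{theo:geometry}: }
Fix $\sigma$ and $y_0 \in (-a,a)$, and consider the limit $x_\infty$
of the $\sigma$-orbit of $(x_0,y_0)$ as a continuous function of $x_0$.
By (\ref{eq:tail}), $x_\infty \le 0$ for $x_0 = -2|y_0|$ and
$x_\infty \ge 0$ for $x_0 = 2|y_0|$.
The function therefore has a zero:
$\Xx^\sigma$ contains a point at height $y_0$.
Now apply Lemma \ref{lemma:pair} with $\tilde\sigma = \sigma$
and let $n \to \infty$.
Any two points of $\Xx^\sigma$ satisfy
$|x_0 - \tilde x_0| \le 3|y_0 - \tilde y_0|$,
so the point at height $y_0$ is unique and $g^\sigma$ is Lipschitz.

The dimension of $\Xx$ is at least $1$, since $\Xx$ projects onto $(-a,a)$.
For large $n$, cut $(-a,a)$ into at most $1/\delta_n$ intervals
of length at most $\delta_n$.
Group the points $(g^\sigma(y),y)$ according to the interval containing $y$
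and the first $n$ signs of $\sigma$.
This covers $\Xx$ by at most $2^n/\delta_n$ sets,
each of diameter at most $5\delta_n$ by Lemma \ref{lemma:pair}.
For $d > 1$, the sum of the $d$-th powers of the diameters is at most
$5^d\, 2^n \delta_n^{\,d-1}$, which tends to $0$ by (\ref{eq:delta}).
Hence the $d$-dimensional Hausdorff measure of $\Xx$ vanishes
for every $d > 1$.
\qed

{\noindent\bf Proof of Theorem \ref{theo:main}: }
Take $\bUu = \phi(\Uu)$.
By Propositions \ref{prop:phi}(a) and \ref{prop:W},
$\phi$ is a bi-Lipschitz conjugacy between $W: \Uu \to \Uu$
and $\bW$ on $\bUu$, which proves (a).
Item (b) follows from Lemma \ref{lemma:orbits}(a) and
Proposition \ref{prop:rates}, because $(T_k)_{23} = \rho(p_k)\,y_k$
with $\rho$ between two positive constants.
Finally, $\bXx = \phi(\Xx)$; set $\bXx^\sigma = \phi(\Xx^\sigma)$.
Bi-Lipschitz maps preserve arcs and Hausdorff dimension,
so (c) and (d) follow from (\ref{eq:union}) and Theorem \ref{theo:geometry}.
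\qed

\section{Conclusion}

The main obstacle in the study of $\bW$ is its jump along the line $x = 0$.
One may continue the two branches across this line
by using the shifts $\bomega_\pm$; the maps $G_\pm$ use the shifts
$\pm|\bomega|$ instead.
These are bounded by $|y|$ on both sides of the line,
so a wrong sign does no harm to convergence.
For this reason the branches never have to be inverted,
and their images never have to be described.
Nor is strict expansion needed:
Lemma \ref{lemma:pair} gives away a factor of $2$ at each step,
which quadratic convergence easily absorbs.

The transversal structure of $\Xx$ found in \cite{LST}
is visible in our coordinates as well.
For $0 < |y| < a$, the map $\sigma \mapsto g^\sigma(y)$ is injective
by (\ref{eq:union}) and continuous by Lemma \ref{lemma:pair}.
The section of $\Xx$ at height $y$ is thus a Cantor set.
It is covered by $2^n$ sets of diameter at most $\delta_n$
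and, by (\ref{eq:delta}), has Hausdorff dimension $0$.

\end{document}
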